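# Geodesically Complete Asymptotic Freedom in Induced Gravity Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain necessary and sufficient conditions for a closed scalar–tensor universe, with dust and radiation, to begin in the infinite past with $a\to0$ and $G_{eff}\to0$. For a broad class of ghost–free theories with coupling $F$ and potential $V$, such a universe exists if and only if $V/F\to\infty$ and $\int^\infty dF/\sqrt{FV}$ diverges. It is past geodesically complete if and only if $\int^\infty dF/V$ diverges. We then prove that there are complete solutions which start in this way and end with $G_{eff}\to G_N$. No behaviour of the scale factor is assumed in advance.

## 1. Introduction

When a scalar field is nonminimally coupled to curvature, the strength of gravity becomes dynamical. Gravity may then weaken at short distances, as the strong interaction does [1]. Capozziello and de Ritis [2] formulated this idea for cosmology. They asked that, for $t\to-\infty$, the scale factor and $G_{eff}$ vanish while the energy density diverges. They gave sufficient conditions and flat examples, one of which also has $G_{eff}\to G_N$ in the future. They left open the role of ordinary matter and the general conditions for the effect. A sequel with Marino [3] treated prescribed exponential and power–law scale factors.

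In these works a solution counts as singularity free when it exists for all cosmic time. This is weaker than geodesic completeness. The interpolating solution of [2] is a flat de Sitter patch, which light crosses in finite affine parameter, as expected from [4]. The flat de Sitter asymptotics of asymptotically free mimetic gravity [5] has the same property.

Burwig and Easson [6] have shown that a complete, nonstatic FRW universe obeying the averaged null energy condition must be closed. Their complete examples have a nonzero minimal radius, as do the curvature bounce of [7] and the emergent universes of Einstein and Brans–Dicke theory [8]. Kinematics alone allows completeness with $a\to0$ [9]. To our knowledge, it has not been determined which scalar–tensor theories produce such a beginning, or whether it can be joined to Einstein gravity.

Here we answer both questions for a broad class of theories. The mechanism builds on the curvature–scaling saddle, which is known for exactly exponential potentials in Einstein gravity [10]. We need estimates for non–exponential potentials, because completeness is decided by logarithmic corrections.

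In Sec. 2 we derive the conditions and prove that Einstein gravity can be recovered. In Sec. 3 we apply them to specific models. Sec. 4 contains the conclusions.

## 2. Conditions for Complete Asymptotic Freedom

We use the coupling itself as the field variable and set $8\pi G_N=1$:

$$
{\cal A}=\int d^4x\sqrt{-g}\left[\frac F2R-\frac{\omega(F)}{2F}(\partial F)^2-V(F)\right]+{\cal A}_m ,\qquad G_{eff}=\frac{G_N}{F}. \tag{1}
$$

Einstein gravity corresponds to $F=1$ (it is $F=-1/2$ in the convention of [2]). The functions $\omega,V$ are smooth, and there are no ghosts: $F>0$, $2\omega+3>0$. A canonical field with $F=\xi\phi^2$ has $\omega=1/(4\xi)$, and $f(R)$ gravity has $\omega=0$.

The metric is FRW with curvature $k$. Matter is minimally coupled to it and has density $m/a^3+r/a^4$, with $m,r\ge0$.

We call a solution **asymptotically free** if

$$
a\to0,\qquad F\to\infty\qquad\text{for } t\to-\infty . \tag{2}
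$$

The solutions constructed below also have $V\to\infty$, so the energy density of a canonical field diverges, as required in [2].

Along a geodesic, $(dt/d\sigma)^2=\epsilon+p^2/a^2$, with $\epsilon=0,\pm1$ and $p$ constant. Hence null completeness at an end $|t|\to\infty$ means $\int a\,dt=\infty$. If $a$ is bounded above, this condition gives completeness of all geodesics. If $a$ is bounded below, completeness is automatic.

Let us introduce the Einstein–frame quantities

$$
b=a\sqrt F,\quad \alpha=\left(\omega+\tfrac32\right)^{-1/2},\quad d\chi=\frac{dF}{\alpha F},\quad U=\frac V{F^2},\quad \lambda=-\frac{U_\chi}{U}=\alpha\left(2-\frac{FV_F}{V}\right).
$$

A prime denotes $d/d\tau$, where $d\tau=-dt/a$. Thus **$\tau$ increases toward the past**. The reduced Lagrangian is

$$
{\cal L}=-3b'^2+\tfrac12b^2\chi'^2+3kb^2-b^4U-r-ma ,
$$

and its energy must vanish. Put

$$
h=\frac{b'}b,\quad y=\chi',\quad P=b^2y,\quad u=b^2U=\frac{a^2V}{F},\quad e_r=\frac r{b^2},\quad e_d=\frac{m}{b\sqrt F}.
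$$

The field equations are

$$
3(h^2+k)=\tfrac12y^2+u+e_r+e_d , \tag{3}
$$
$$
3h'=u-y^2-e_r-\tfrac12e_d , \tag{4}
$$
$$
P'=-b^4U_\chi+\tfrac12\alpha ma . \tag{5}
$$

Using (3), and writing $B=b^2$, Eq. (4) takes any of the forms

$$
h'=h^2+k-\tfrac12y^2-\tfrac23e_r-\tfrac12e_d , \tag{6}
$$
$$
2h'=-(h^2+k)+u-\tfrac12y^2-\tfrac13e_r , \tag{7}
$$
$$
B''=2UB^2-4kB+\tfrac23r+ma . \tag{8}
$$

The curvature is fixed by the following Einstein–frame version of the obstruction in [6].

**Proposition 1.** *A null complete solution with $F\to\infty$ in the past and $F\to1$ in the future has $k=+1$.*

*Proof.* Since $F$ is bounded away from zero, the parameter $d\sigma_E=b^2d\tau=Fa^2d\tau$ covers the whole real line. For $k\le0$, Eq. (6) gives $d^2b/d\sigma_E^2=(h'-h^2)/b^3\le-y^2/(2b^3)$. A positive concave function on the line is constant. Thus $y\equiv0$, a contradiction. ∎

From now on $k=+1$, and $D=\sqrt{1+h^2}$.

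A qualitative argument suggests what to expect. Suppose that curvature, kinetic energy and potential energy stay comparable. Then $a^2\sim F/V$, and $\ln F$ changes by order one per unit of $\tau$. Cosmic time $\int a\,d\tau$ and affine length $\int a^2d\tau$ should therefore behave like

$$
I_1=\int^\infty\frac{dF}{\sqrt{FV}},\qquad I_2=\int^\infty\frac{dF}{V}. \tag{9}
$$

We now make this rigorous, under three hypotheses on the large–$F$ behaviour:

- **(i)** $-1<\liminf\omega\le\limsup\omega<\infty$.
- **(ii)** $V/F$ and $U=V/F^2$ are eventually monotone.
- **(iii)** If matter is present and $U$ is eventually positive and nondecreasing, then $r>0$ and $\lim U\ne9/(4r)$.

Hypothesis (ii) holds for potentials built from powers and logarithms. Hypothesis (iii) is void when $V/F^2\to0$. The critical value that it excludes is studied in Sec. 3.4.

**Theorem 1.** *Assume (i)–(iii). A closed asymptotically free solution exists if and only if*

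$$
V/F\to+\infty\quad\text{and}\quad I_1=\infty . \tag{10}
$$

*All such solutions are past geodesically complete if $I_2=\infty$, and none is if $I_2<\infty$. If moreover $\omega\to\omega_\infty$ and $FV_F/V\to1$, all of them satisfy*

$$
a^2\sim\frac{2\omega_\infty+3}{\omega_\infty+1}\,\frac FV,\qquad -\frac{\dot F}{F}\sim\sqrt{\frac{2}{2\omega_\infty+3}\,\frac VF}. \tag{11}
$$

We begin with a consequence of (7). While $u\le1/2$, we have $(\arctan h)'\le-1/4$. Therefore

$$
\text{every }\tau\text{–interval of length }4\pi\text{ contains a point where }u>1/2 . \tag{12}
$$

For the next two lemmas, suppose that on $\chi\ge\chi_0$

$$
V>0,\qquad 0\le\lambda\le\ell,\qquad 0<\alpha_1\le\alpha\le\ell,\qquad \ell<\sqrt2 . \tag{13}
$$

Call a solution *outgoing* if initially $\chi\ge\chi_0$ and $y>0$. By (5), $P$ is nondecreasing, so the solution stays outgoing.

**Lemma 1.** *There is $h_0>0$, depending only on $\ell$, with the following property. An outgoing solution with $\pm h\ge h_0$ and $\pm h'\ge0$ enters the open set*

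$$
{\cal T}_\pm=\{\pm h>h_0,\ \pm h'>0\}
$$

*and never leaves it. It has $h\to\pm\infty$ at a finite value of $\tau$.*

*Proof.* We have

$$
u'=(2h-\lambda y)u,\quad y'=-2hy+\lambda u+\tfrac12\alpha e_d,\quad e_r'=-2he_r,\quad e_d'=-\left(h+\tfrac12\alpha y\right)e_d .
$$

Differentiate (4), and eliminate $u$ at a point where $h'=0$. This gives

$$
h''=y^2(2h-\lambda y)+\tfrac43e_r\left(h-\tfrac34\lambda y\right)+\tfrac12e_d\left(h-(\lambda+\tfrac12\alpha)y\right). \tag{14}
$$

At such a point, (6) reads $y^2+\frac43e_r+e_d=2D^2$.

By (3), the variables $(h/D,\,y/D,\,u/D^2,\,e_r/D^2,\,e_d/D^2,\,\lambda,\,\alpha)$ lie in a compact set, to which we adjoin the faces $h/D=\pm1$. Let $\nu=h'/D^2$. Both $\nu$ and $\nu'/D=h''/D^3-2(h/D)\nu^2$ are polynomials in these variables.

Put $z=|y|/(\sqrt2D)$ and $\kappa=\ell/\sqrt2<1$. Where $\nu=0$ and $h/D=\pm1$, we have $z\le1$, and (14) gives

$$
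\pm\frac{\nu'}D\ge4z^2(1-\kappa z)+(1-z^2)(1-3\kappa z)=\kappa(1-z)^3+(1-\kappa)(1+3z^2)>0 .
$$

By compactness there are $h_0,\delta>0$ such that $\pm\nu'\ge\delta$ whenever $\pm h\ge h_0$ and $|\nu|\le\delta$. So $\pm\nu$ becomes positive, reaches $\delta$, and cannot fall below it again. From then on $|h|'\ge\delta(1+h^2)$, which forces blow–up. ∎

Call an outgoing solution *untrapped* if it enters neither ${\cal T}_+$ nor ${\cal T}_-$.

**Lemma 2.** *An untrapped solution exists for all large $\tau$ and has $F\to\infty$. Along it, $u$ lies between positive constants. For $q=1,2$, the integral $\int^\infty a^qd\tau$ diverges if and only if $I_q$ does.*

*Proof.* The function $|h|$ cannot increase while it exceeds $h_0$, so it is bounded. By (3), $y,u,e_r,e_d$ are bounded as well, and the solution is global. Since $u'/u$ is bounded, (12) gives a positive lower bound for $u$.

We claim that, for some $L$ and all large $\tau$,

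$$
\chi(\tau+L)-\chi(\tau)\ge1 . \tag{15}
$$

Along the solution $U$ is nonincreasing. If its limit is positive, then $b^2=u/U$ is bounded. So $y=P/b^2$ has a positive lower bound, and (15) follows.

If its limit is zero, then $e_r=rU/u$ and $e_d=m\sqrt{U/(uF)}$ tend to zero. Eq. (6) then gives $y^2\ge1-2h'$ for large $\tau$, so

$$
\int_\tau^{\tau+L}y^2d\tau\ge L-4\sup|h| .
$$

As $y$ is positive and bounded, (15) again holds for large $L$. In both cases $F\to\infty$.

Finally, $a^2=uF/V$, and $d\ln(V/F)/d\chi=\alpha-\lambda$ is bounded. On each interval of length $L$, the increment of $\chi$ lies between $1$ and a fixed constant. On these intervals, $\int a^qd\tau$ and $\int(F/V)^{q/2}dF/F$ are therefore comparable, with uniform constants. Summing over the intervals proves the last statement. ∎

**Proof of Theorem 1.**

*Necessity.* Let (2) hold. Since $a$ is bounded and $\int a\,d\tau=\infty$, the solution exists for $\tau\to\infty$. If $V/F$ were bounded above, then $\limsup u\le0$, contradicting (12). By (ii), $V/F$ thus increases to $+\infty$. Hence $V>0$ and $\lambda\le\alpha$ for large $F$.

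Suppose first that $U$ is eventually nonincreasing. By (i), condition (13) holds for large $\chi_0$. The solution is eventually outgoing, because $\chi\to\infty$. It is untrapped, because it is global in $\tau$. Lemma 2 gives $I_1=\infty$, and shows that completeness is equivalent to $I_2=\infty$.

Suppose instead that $U$ is eventually nondecreasing, with limit $U_\infty\in(0,\infty]$. We show that this case cannot occur.

The function $b$ is bounded above. Indeed, if $h>0$ at a sufficiently large value of $b$, then (3) gives $b'\ge cb^2$ from then on, and $b$ blows up at finite $\tau$. It is therefore enough to prove that $\chi$ grows at least linearly in $\tau$. Then $a=b/\sqrt F$ decays exponentially by (i), contradicting $\int a\,d\tau=\infty$. By (iii) there are two cases.

*(a) No matter.* By (5), $P$ is nonincreasing, so $\chi\to\infty$ requires $y>0$. Eq. (3) gives $y\le\sqrt6D$, and (6) gives

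$$
(\arctan h)'=1-\frac{y^2}{2D^2}\ge1-\frac{\sqrt6}{2}\,y .
$$

Integration yields linear growth of $\chi$.

*(b) $r>0$.* If $b^2\le r/6$ and $h<0$, Eq. (3) gives $b'\le-\sqrt{r/6}$ from then on, which is impossible for a global solution. So $B$ lies between positive constants. If $U_\infty=\infty$, Eq. (8) gives $B''\to\infty$, a contradiction.

Let $U_\infty<\infty$. Then $B''$ and $B'$ are bounded. By the Arzelà–Ascoli theorem and (8), late time translates of $B$ have subsequences converging locally in $C^2$. The limits solve

$$
B''=Q(B),\qquad Q(B)=2U_\infty B^2-4B+\tfrac23r .
$$

One such limit attains the minimum $B_*=\liminf B$. Put $v=U_\infty B_*$ and $e=r/B_*$. At the minimum, $Q\ge0$ gives $v+e/3\ge2$, while (3) gives $v+e\le3$. Hence $v\ge3/2$.

Since $Q$ is increasing for $U_\infty B>1$, it is positive on $(B_*,\infty)$. Another limit attains the maximum $\limsup B$, where $Q\le0$. It follows that $B\to B_*$, $B'\to0$ and $v+e/3=2$. Eq. (3) now gives

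$$
y^2\to4v-6 . \tag{16}
$$

This limit vanishes exactly when $v=e=3/2$, that is, when $rU_\infty=ve=9/4$. By (iii) it is positive. As $\chi\to\infty$, the growth of $\chi$ is linear.

*Sufficiency.* Assume (10). A bound $V\ge cF^2$ would make $I_1$ finite, so by (ii) $U$ decreases to zero. Thus (13) holds for large $\chi_0$.

For each $h\in[-h_0,h_0]$, take data at $\chi=\chi_0$ with

$$
u+\tfrac13e_r+\tfrac12e_d=2(1+h^2),\qquad y=\sqrt{u-e_r-\tfrac12e_d},
$$

where $e_r=rU/u$ and $e_d=m\sqrt{U/(uF)}$. For large $\chi_0$, the first equation has a unique root $u\ge1$, continuous in $h$, and $y>0$. These data satisfy (3) and have $h'=0$.

By Lemma 1, the endpoints $h=\pm h_0$ lead to ${\cal T}_\pm$. The sets of parameters leading to ${\cal T}_+$ and to ${\cal T}_-$ are open and disjoint, so they cannot cover the interval. Some solution is therefore untrapped. By Lemma 2 and (10), it has $F\to\infty$, $a^2=uF/V\to0$ and $t\to-\infty$.

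*Asymptotics.* Under the additional assumptions, $\alpha$ and $\lambda$ both tend to $\alpha_\infty=(\omega_\infty+3/2)^{-1/2}$, and $e_r,e_d\to0$. Limits of time translates solve the matter–free system with constant $\lambda=\alpha_\infty$, and have $y\ge0$.

At a critical point of $h$ on such a limit, $y=\sqrt2D$, and (14) becomes $h''=2D^2(2h-\sqrt2\alpha_\infty D)$. Apply this to limits attaining $\limsup h$ and $\liminf h$. We obtain

$$
\limsup\frac hD\le\frac{\alpha_\infty}{\sqrt2}\le\liminf\frac hD .
$$

So $h$ converges, and every limit has $h'\equiv0$. Eqs. (4) and (6) give

$$
h^2\to\frac1{2\omega_\infty+2},\qquad u,\ y^2\to\frac{2\omega_\infty+3}{\omega_\infty+1}.
$$

Together with $a^2=uF/V$ and $-\dot F/F=\alpha y/a$, this proves (11). ∎

The same lemmas apply if one asks only that $G_{eff}\to0$, as in the closing question of [2].

**Proposition 2.** *Assume (i), $V>0$ for large $F$, and $0<\liminf\lambda\le\limsup\lambda<\sqrt2$. A closed solution with $G_{eff}\to0$ for $t\to-\infty$ exists if and only if $I_1=\infty$. In that case an open set of FRW data gives such solutions, which are past complete and have $a\to\infty$.*

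*Proof.* Condition (13) holds for large $\chi_0$, with $\lambda\ge\lambda_1>0$, and any solution with $F\to\infty$ is eventually outgoing. In ${\cal T}_-$, the scale factor is bounded and $\tau$ has finite range, so $t$ has finite range. Untrapped solutions reach $t=-\infty$ exactly when $I_1=\infty$, by Lemma 2.

In ${\cal T}_+$, Eqs. (3), (4) and (6) give $D^2\le u\le3D^2$, $y\le\sqrt2D$ and $D'\le D^2$. Hence $x=y/D$ satisfies $x'\ge D(\lambda_1-3x)$, and is bounded away from zero. So $y$, $D$ and $\sqrt u$ are comparable.

Since $D\to\infty$ and $D'\le D^2$, we have $\int D\,d\tau=\infty$, and thus $\chi\to\infty$. The elapsed cosmic time $\int\sqrt{uF/V}\,d\chi/y$ is comparable to $I_1$. Also $a'/a=h-\alpha y/2\ge h-\kappa D$, so $a\to\infty$.

Finally, $U\to0$, so the data used above show that some outgoing solutions enter ${\cal T}_+$. This is an open condition. ∎

We now join the asymptotically free past to Einstein gravity. This requires a well in $U$ around $F=1$.

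**Theorem 2.** *Assume (i), $V/F\to\infty$ and $I_2=\infty$. Suppose that there are $F_-<1<F_1$ such that:*

- *$U>0$ on $[F_-,\infty)$, and $U(F_-)\ge U_1:=U(F_1)$;*
- *$U_F>0$ on $(1,F_1)$, and $U_F<0$ on $[F_-,1)$ and on $(F_1,\infty)$;*
- *on $[F_1,\infty)$, $\omega>-1$ and $V/F$ is nondecreasing.*

*Then, for every $0\le r<9/(4U_1)$ and all sufficiently small $m\ge0$, there is a closed, geodesically complete solution with*

$$
a\to0,\ \ G_{eff}\to0\quad(t\to-\infty),\qquad G_{eff}\to G_N,\ \ \frac{\dot a}a\to\sqrt{\frac{V(1)}3}\quad(t\to+\infty).
$$

*Proof.* Condition (13) holds on $[F_1,\infty)$. Let $U_0=V(1)$, and fix a large $b_0$ with $b_0^2U_0\ge12$. Consider the data

$$
F=F_1,\qquad b=b_0,\qquad y=y_0\in[0,3],
$$

with $h<0$ determined by (3). We first take $m=0$.

*The past.* Let $y_0=3$. While $b\le b_0$ we have $y\ge3$, so (3) gives $h^2\ge1/2$. Hence $h\le-1/\sqrt2$ throughout. An untrapped solution would then have $u\to0$, contrary to Lemma 2. So this solution enters ${\cal T}_-$.

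Let $y_0=0$. Then $F\equiv F_1$ and $3D^2=U_1b^2+r/b^2$. Since $4rU_1<9$, the right side equals $3$ at a largest, simple root $b_1<b_0$, and $b$ cannot fall below $b_1$. For $b\ge b_1$, the ratio $e_r/u$ is bounded by a constant less than one. So (4) gives $h'\ge cD^2$, and the solution enters ${\cal T}_+$. By continuity, so does the solution with some small $y_0=y_1>0$.

*The future.* Use the forward Einstein time $dt_E=-b\,d\tau$, and put $w=d\chi/dt_E$ and $H_E=-h/b$. For any $m$, the field equations give

$$
3H_E^2=\rho_E-\frac3{b^2},\qquad \rho_E=\frac{w^2}2+U+\frac r{b^4}+\frac m{b^3\sqrt F},\qquad \frac{d\rho_E}{dt_E}\le-3H_Ew^2 ,
$$

where the inequality holds during expansion. While $F\in[F_-,F_1]$ and $b\ge b_0$, we have $H_E^2\ge U_0/4$. Hence the open set

$$
{\cal O}=\{F_-<F<F_1,\ \rho_E<U_1,\ H_E>0,\ b>b_0\}
$$

is forward invariant.

In ${\cal O}$ the solution is global, $b$ grows exponentially, and $\int w^2dt_E<\infty$. The first two derivatives of $w$ are bounded, so $w$ and $dw/dt_E$ tend to zero by Barbalat's lemma. Eq. (5) gives $U_\chi\to0$. The decrease of $\rho_E$ keeps $F$ away from $F_1$, so $F\to1$. Consequently $\dot a/a=\sqrt F(H_E-\alpha w/2)\to\sqrt{U_0/3}$, and the solution is future complete.

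For $m=0$, every datum with $y_0\in(0,3]$ reaches ${\cal O}$. To see this, put $E=w^2/2+U$. It obeys $dE/dt_E=-3H_Ew^2$, and initially $E\le U_1+9/(2b_0^2)$.

While $E\ge U_1$, the field moves toward $F=1$ with $|w|\ge\sqrt{2(U_1-U)}$. If this lasted until $F=1$, then $E$ would decrease by at least

$$
\tfrac32\sqrt{U_0}\int_{\chi(1)}^{\chi(F_1)}\sqrt{2(U_1-U)}\,d\chi .
$$

This constant is positive and independent of $b_0$. We choose $b_0$ so large that it exceeds $9/(2b_0^2)$. Then $E$ drops below $U_1$ inside the well, and the field is confined there. Once the radiation has been diluted, $\rho_E<U_1$.

*Conclusion.* For $m=0$, the datum $y_1$ leads to ${\cal T}_+$, the datum $3$ leads to ${\cal T}_-$, and the whole compact interval $[y_1,3]$ leads to ${\cal O}$ in the future. These conditions are open, so they persist for small $m>0$.

By connectedness, some $y_0\in(y_1,3)$ is untrapped. Since $V/F\to\infty$, the divergence of $I_2$ implies that of $I_1$. Lemma 2 shows that this solution is asymptotically free and past complete. ∎

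## 3. Cosmological models with complete asymptotic freedom

In the examples of Secs. 3.2 and 3.3, $\omega>-1$ is constant.

### 3.1 The case with $V/F$ bounded

The models of [2] have $V\propto F$, constant $V$, or $V=0$. For them, (2) implies $u\to0$, which contradicts (12). This argument does not use (i).

By Proposition 1, no ghost–free model of this kind has a complete FRW solution joining (2) to Einstein gravity. This holds for every curvature and every amount of dust and radiation.

### 3.2 The case with $V=\mu^2F(\ln F)^s$

Let $V$ have this form for large $F$. For $F=\xi\phi^2$, it is a mass term with a logarithmic correction. Theorem 1 and integration of (11) give, for all $m,r\ge0$:

| Exponent | Closed asymptotically free solutions | Behaviour for $t\to-\infty$ |
|---|---|---|
| $s\le0$ | none | – |
| $0<s\le1$ | exist, past complete | $a\sim\text{const}\cdot(-t)^{-s/(2-s)}$ |
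| $1<s<2$ | exist, incomplete | $a\sim\text{const}\cdot(-t)^{-s/(2-s)}$ |
| $s=2$ | exist, incomplete | $\ln a\sim\text{const}\cdot t$ |
| $s>2$ | none | – |

Thus the mass term considered in [2] lies exactly at the edge of the complete window. A single logarithm moves it inside.

### 3.3 A case which recovers Einstein gravity

Take

$$
V=\mu^2(F\ln F-F+1)+\Lambda(2F-1),\qquad 0<\Lambda<\mu^2/2 . \tag{17}
$$

Then

$$
-F^3U_F=\mu^2F\ln F-2(\mu^2-\Lambda)(F-1).
$$

The right side is strictly convex and vanishes at $F=1$ with negative slope. It therefore has exactly one other zero $F_1>1$.

Moreover, $U(1)=\Lambda$, $U\to\infty$ for $F\to0$, and $FV_F-V=\mu^2(F-1)+\Lambda>0$ for $F\ge1$. All the hypotheses of Theorem 2 hold.

We obtain a geodesically complete universe which ends with Newton's constant and an arbitrarily small cosmological constant $\Lambda$. By (11), it begins as

$$
a\sim\sqrt{\frac2{\omega+1}}\;\frac{2\omega+3}{\mu^2|t|},\qquad \ln\frac{G_{eff}}{G_N}\sim-\frac{\mu^2t^2}{2(2\omega+3)}. \tag{18}
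$$

For $\omega=1/(4\xi)$, this is induced gravity with a canonical field. For $\omega=0$, eliminating $F$ through $R=2V_F$ gives the Lagrangian $f(R)/2$, with

$$
f(R)=2\mu^2\left(e^{(R-4\Lambda)/2\mu^2}-1\right)+2\Lambda .
$$

### 3.4 The case with a quartic potential and critical radiation

Radiation opens a further window, at the value excluded by (iii).

**Proposition 3.** *Assume (i) and $m=0$. Let $U$ be eventually nondecreasing, with limit $U_\infty=9/(4r)$, and put $W=U_\infty F^2-V$. A closed asymptotically free solution exists if and only if $W>0$ for large $F$ and $\int^\infty dF/\sqrt{FW}=\infty$. It is past complete if and only if $\int^\infty dF/(F\sqrt W)=\infty$.*

*Proof.* For an asymptotically free solution, case (b) above gives $B\to B_*=3/(2U_\infty)$, and (16) gives $P\to0$. By (5), $P$ is nonincreasing, and it stays positive because $\chi\to\infty$. Hence

$$
P^2=2\int_\chi^\infty B^3U_\chi\,d\chi\sim\frac{2B_*^3W}{F^2},\qquad d\tau=\frac BP\,d\chi,\qquad a^2=\frac BF . \tag{19}
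$$

So $W>0$, and $\int a\,d\tau$ and $\int a^2d\tau$ are comparable to the two stated integrals.

Conversely, let $W>0$ and write $B=B_*+\beta$. Eq. (8) becomes

$$
\beta''-2\beta=N,\qquad N=2U_\infty\beta^2-2(U_\infty-U)B^2 .
$$

Consider the continuous functions $\beta(\chi)$ on $[\chi_0,\infty)$ with $|\beta|\le1/(2U_\infty)$. For each of them, define $P>0$ and $\tau\in[0,\infty)$ by (19), and set

$$
({\cal K}\beta)(\tau)=-\frac1{2\sqrt2}\int_0^\infty e^{-\sqrt2|\tau-\tau'|}N(\tau')\,d\tau' .
$$

Since $|{\cal K}\beta|\le\frac12\sup|N|$, this map preserves our closed convex set when $\chi_0$ is large.

The derivative $d\tau/d\chi$ has a uniform positive lower bound, and uniform upper bounds on compact $\chi$–intervals. So ${\cal K}$ is continuous for locally uniform convergence, and its image is equicontinuous. The Schauder–Tychonoff theorem gives a fixed point, which solves (5) and (8).

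For this fixed point, $\limsup|\beta|\le U_\infty(\limsup|\beta|)^2$. Hence $\beta\to0$, and then $\beta'\to0$. The quantity

$$
\tfrac34B'^2+3B^2-\tfrac12P^2-UB^3-rB
$$

is conserved by (5) and (8). Its limit is $B_*(3B_*-U_\infty B_*^2-r)=0$, so (3) holds. By (19), $a\to0$, and $t\to-\infty$ when the first integral diverges. ∎

For example, take $F=\xi\phi^2$ and $V=\gamma\phi^4-c$, with $\gamma,c>0$. Then $W=c$, and both integrals diverge. This polynomial theory has a past complete, asymptotically free universe for $r=9\xi^2/(4\gamma)$. By Theorem 1, it has no closed asymptotically free solution for any other amount of radiation.

## 4. Discussion and Conclusions

The picture proposed in [2], in which the universe begins with zero size, infinite density and no gravitational coupling, can be realized with complete geodesics and without ghosts. If Einstein gravity is to be recovered, space must be closed. Under (i)–(iii), a complete beginning of this kind exists exactly when

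$$
\frac VF\to\infty,\qquad \int^\infty\frac{dF}{V}=\infty .
$$

This criterion does not depend on the amounts of dust and radiation.

Completeness does not mean bounded curvature. Any closed universe with $a\to0$ has sectional curvatures at least as large as $1/a^2$. In our complete solutions, however, the divergence lies at infinite affine distance. For constant $\omega$, the ratio $a'/a$ and its derivative are bounded on the solutions of Theorem 1. The comoving curvature in units of the running Planck mass is then $O(1/(Fa^2))=O(V/F^2)$, which tends to zero.

The condition $a\to0$ requires tuned initial data. In the construction above, the solutions lie between the open families ${\cal T}_-$ and ${\cal T}_+$. The first family has a big bang. Under the hypotheses of Proposition 2, the second contracts from infinite size, also with $G_{eff}\to0$ in the past. So $G_{eff}\to0$ by itself needs no tuning.

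Our classification does not cover theories in which $\omega$ is unbounded or $\liminf\omega\le-1$, apart from the obstruction of Sec. 3.1. It also leaves out dust when $V/F^2$ is positive and nondecreasing and radiation is either absent or critical. Theorem 2 allows only a small amount of dust, and all the results assume FRW symmetry. The effect of anisotropies and inhomogeneities on these solutions remains to be studied.

## REFERENCES

1. M.A. Markov, *Phys. Uspekhi* **37** (1994) 57.
2. S. Capozziello and R. de Ritis, *Phys. Lett.* **A 208** (1995) 181, gr-qc/9605051.
3. S. Capozziello, R. de Ritis and A.A. Marino, *Asymptotic Freedom Cosmology*, gr-qc/9808009.
4. A. Borde, A.H. Guth and A. Vilenkin, *Phys. Rev. Lett.* **90** (2003) 151301.
5. A.H. Chamseddine, V. Mukhanov and T.B. Russ, *Asymptotically Free Mimetic Gravity*, arXiv:1905.01343.
6. N.L. Burwig and D.A. Easson, *Affine ANEC selects the closed FRW branch for geodesically complete cosmology*, arXiv:2605.18965.
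7. D.A. Easson, *Geodesically Complete Curvature-Bounce Inflation*, arXiv:2604.27103.
8. G.F.R. Ellis and R. Maartens, *Class. Quantum Grav.* **21** (2004) 223; S. del Campo, R. Herrera and P. Labraña, *JCAP* **11** (2007) 030.
9. S. Garcia-Saenz, J. Hua and Y. Zhao, *Geodesic completeness, cosmological bounces and inflation*, arXiv:2405.04062.
10. J.J. Halliwell, *Phys. Lett.* **B 185** (1987) 341; R.J. van den Hoogen, A.A. Coley and D. Wands, gr-qc/9901014; A. Coley and M. Goliath, gr-qc/0004060.
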